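\documentclass[reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{#1\mid#2\}}
\newcommand{\es}{\varnothing}
\newcommand{\Pow}{\mathfrak{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bt}{{\bowtie}}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\Conc}{Con_c}
\newcommand{\jzs}{$(\vee,0)$-semi\-lat\-tice}
\newcommand{\jus}{$(\vee,1)$-semi\-lat\-tice}
\newcommand{\jzus}{$(\vee,0,1)$-semi\-lat\-tice}
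\newcommand{\jzh}{$(\vee,0)$-ho\-mo\-mor\-phism}

\begin{document}

\title[A short solution to the Congruence Lattice Problem]
{A short solution to Dilworth's Congruence Lattice Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lattice; congruence; distributive semilattice; weakly
distributive; maximal ideal; free set}
\subjclass[2020]{06B10, 06B15, 06A12. Secondary 08A30}

\begin{abstract}
We give a short, self-contained proof of Wehrung's theorem that some
distributive algebraic lattice is not the congruence lattice of a lattice.
It applies to all algebras with a congruence-compatible join-semilattice
structure with unit, and it yields R\r{u}\v{z}i\v{c}ka's optimal
bound~$\aleph_2$. The counterexample is an explicit semilattice of pairs of
sets. The inductive descent of the earlier proofs is replaced by the choice
of one maximal ideal, after which a single free triple is enough.
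\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Let $L$ be an algebra. We write $\Con L$ for its congruence lattice,
$\Theta_L(x,y)$ for the congruence generated by a pair $(x,y)$, and
$\Conc L$ for the \jzs\ of finite joins of such congruences. An operation
on the set~$L$ is \emph{congruence-compatible} if it preserves all members
of $\Con L$. A \jzh\ $\mu\colon S\to D$ is \emph{weakly distributive} if,
whenever $\mu(\bc)\leq\ba_0\vee\ba_1$, one can find $\bc_0,\bc_1\in S$ with
$\bc\leq\bc_0\vee\bc_1$, $\mu(\bc_0)\leq\ba_0$, and $\mu(\bc_1)\leq\ba_1$.

The purpose of this paper is to give a simple proof of the following
statement (see Proposition~\ref{P:S} and Theorem~\ref{T:Main}).

\begin{thm}
For every cardinal $\kappa\geq\aleph_2$ there is a distributive \jzus~$S$
with $\kappa$ elements and the following property. If an algebra~$L$
carries a congruence-compatible \jus\ structure, then no weakly
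distributive \jzh\ $\Conc L\to S$ takes the value~$1$.
\end{thm}

The case $\kappa=\aleph_{\omega+1}$ is the main theorem of
Wehrung~\cite{CLP}. In Section~\ref{S:Conseq} we also recover the form of
that theorem which concerns his particular semilattice~$\cG(\Omega)$, and
its extension to lattices without unit.

Let us recall the background. The congruence lattice of a lattice is
algebraic, and it is distributive by Funayama and Nakayama~\cite{FuNa}.
Dilworth's Congruence Lattice Problem (CLP) asked for the converse, or
equivalently, whether each distributive \jzs\ has the form $\Conc L$ with
$L$ a lattice. This is so for distributive lattices with zero
(Schmidt~\cite{Schm}) and for distributive \jzs s with at most~$\aleph_1$
elements (Huhn~\cite{Huhn}).

Wehrung's negative solution~\cite{CLP} uses the free distributive extension
of Plo\v{s}\v{c}ica and T\r{u}ma~\cite{PlTu}. Normal forms in that
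extension give an \emph{Evaporation Lemma}. This is played against an
\emph{Erosion Lemma} for semilattices, over and over, in an inductive
\emph{Descent Lemma} that needs a free set with $2^n+1$ elements, where $n$
is not bounded in advance. R\r{u}\v{z}i\v{c}ka~\cite{Ruzi} reached the
optimal cardinality~$\aleph_2$ by running a descent along \emph{free
trees}, for which he proved a new version of Kuratowski's Free Set Theorem.
Plo\v{s}\v{c}ica~\cite{Plos} then found more concrete counterexamples of
size~$\aleph_2$, one topological and one given by a free majority algebra.
As far as we know, all earlier proofs involve a descent.

Our proof differs from these in two places. First, there is no descent. A
maximal ideal supplies at once the elements to which the erosion argument
is applied (Lemma~\ref{L:Max}), so that this argument is needed only once,
for three indices. Second, the semilattice is written down directly
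(Section~\ref{S:S}). It is visibly a directed union of finite Boolean
semilattices, and its definition takes the place of an Evaporation Lemma.
The erosion idea and the overall strategy are Wehrung's, and the
bound~$\aleph_2$ is R\r{u}\v{z}i\v{c}ka's; what we contribute is the proof.
It uses no result from the papers cited above.

\section{Basic concepts}\label{S:Basic}

We write $\Pow(X)$ for the powerset of~$X$, and $2=\set{0,1}$. A \jzs\ is
\emph{distributive} if each element below a join $\ba\vee\bb$ is the join
of an element below~$\ba$ and an element below~$\bb$. An \emph{ideal} of a
join-semilattice is a nonempty lower subset closed under binary joins.

The following language of semilattice-valued distances is adapted
from~\cite{RTW}. A \emph{compatible distance} on a join-semilattice~$L$,
with values in a \jzs~$D$, is a symmetric map $d\colon L\times L\to D$ such
that, for all $x,y,z\in L$,
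\[
 d(x,x)=0,\qquad d(x,z)\leq d(x,y)\vee d(y,z),\qquad
 d(x\vee z,y\vee z)\leq d(x,y).
\]
If $\vee$ is a congruence-compatible semilattice operation on an
algebra~$L$, then $\mu\Theta_L$ is a compatible distance for every \jzh\
$\mu\colon\Conc L\to D$.

Suppose that $L$ has a largest element~$1$. Joining both $x$ and $1$
with~$y$, we get
\begin{equation}\label{Eq:Anti}
 x\leq y\quad\Longrightarrow\quad d(y,1)\leq d(x,1).
\end{equation}
Hence $d(x\vee z,x\vee z')\leq d(x\vee z,1)\vee d(1,x\vee z')\leq d(x,1)$,
and so
\begin{equation}\label{Eq:Eros}
 d(x\vee z,x\vee z')\ \text{lies below both}\ d(x,1)\ \text{and}\ d(z,z').
\end{equation}
This is the observation behind the Erosion Lemma of~\cite{CLP}.

For $\ba_0,\ba_1\in D$, an \emph{$(\ba_0,\ba_1)$-path} from $x$ to~$y$ is a
finite sequence $x=z_0,z_1,\dots,z_n=y$ in~$L$ such that each
$d(z_k,z_{k+1})$ lies below $\ba_0$ or below~$\ba_1$.

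\begin{lemma}\label{L:Path}
Let $L$ be an algebra, let $D$ be a \jzus, and let $\mu\colon\Conc L\to D$
be a weakly distributive \jzh. If $\ba_0\vee\ba_1=1$ in~$D$, then any
$x,y\in L$ are connected by an $(\ba_0,\ba_1)$-path with respect
to~$\mu\Theta_L$.
\end{lemma}

\begin{proof}
There are $\bc_0,\bc_1\in\Conc L$ with
$\Theta_L(x,y)\subseteq\bc_0\vee\bc_1$ and $\mu(\bc_i)\leq\ba_i$ for $i<2$.
The congruence $\bc_0\vee\bc_1$ is the transitive closure of
$\bc_0\cup\bc_1$.
\end{proof}

We need only the case of triples in Kuratowski's Free Set
Theorem~\cite{Kura}, and we include the classical argument.

\begin{lemma}[Kuratowski]\label{L:Free}
Let $|\Omega|\geq\aleph_2$ and let $\Phi(\xi,\eta)$ be a finite set, for
all $\xi,\eta\in\Omega$. Then there are distinct
$\alpha,\beta,\delta\in\Omega$ such that
\begin{equation}\label{Eq:Free}
 \delta\notin\Phi(\alpha,\beta),\qquad
 \beta\notin\Phi(\alpha,\delta),\qquad
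 \alpha\notin\Phi(\beta,\delta).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\Omega_0\subset\Omega_1\subset\Omega$ with $|\Omega_0|=\aleph_0$ and
$|\Omega_1|=\aleph_1$. Choose $\delta\in\Omega\setminus\Omega_1$ outside
all $\Phi(\xi,\eta)$ with $\xi,\eta\in\Omega_1$. Next choose
$\beta\in\Omega_1\setminus\Omega_0$ outside all $\Phi(\xi,\delta)$ with
$\xi\in\Omega_0$. Finally choose
$\alpha\in\Omega_0\setminus\Phi(\beta,\delta)$.
\end{proof}

\section{The semilattice $\cS(\Omega)$}\label{S:S}

Fix an infinite set~$\Omega$. Let $2^\Omega$ be the set of all maps
$\Omega\to2$, and let $T$ be the set of all ordered triples of distinct
elements of~$\Omega$. For a finite $X\subseteq\Omega$, let $\cB(X)$ be the
finite Boolean algebra of those $U\subseteq2^\Omega$ for which the truth of
$p\in U$ depends only on the restriction of $p$ to~$X$. For
$U\subseteq2^\Omega$, define $h(U)$ to be the set of all
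$(\alpha,\beta,\delta)\in T$ such that
\begin{itemize}
\item[(a)] $p(\alpha)\neq p(\delta)$ for some $p\in U$, and
\item[(b)] $q(\beta)=q(\delta)$ for some $q\in U$.
\end{itemize}

\begin{lemma}\label{L:h}
Let $X\subseteq\Omega$ be finite, let $U,V\in\cB(X)$, and let
$\tau=(\alpha,\beta,\delta)\in T$.
\begin{enumerate}
\item If $U\neq\es$ and $X$ contains neither $\set{\alpha,\delta}$ nor
$\set{\beta,\delta}$, then $\tau\in h(U)$.
\item If $\tau\notin X^3$, then $\tau\in h(U\cup V)$ if and only if
$\tau\in h(U)\cup h(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Coordinates outside $X$ can be changed without leaving a member
of~$\cB(X)$. So (a) holds for every nonempty member of $\cB(X)$ if
$\set{\alpha,\delta}\not\subseteq X$, and (b) does so if
$\set{\beta,\delta}\not\subseteq X$. This gives~(1). If $\tau\notin X^3$,
then at least one of these two cases occurs, so on $\cB(X)$ the conjunction
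of (a) and~(b) is equivalent to just one of them. Each of (a) and~(b) holds
for $U\cup V$ exactly when it holds for $U$ or for~$V$. This gives~(2).
\end{proof}

\begin{definition}\label{D:S}
A finite set $X\subseteq\Omega$ \emph{supports} a pair
$(U,F)\in\Pow(2^\Omega)\times\Pow(T)$ if
\[
 U\in\cB(X)\qquad\text{and}\qquad F\setminus X^3=h(U)\setminus X^3.
\]
Let $\cS(\Omega)$ be the set of all pairs that are supported by some finite
set, ordered by componentwise inclusion.
\end{definition}

For $\xi\in\Omega$ and $i<2$, put $A_i^\xi=\setm{p\in2^\Omega}{p(\xi)=i}$
and $\ba_i^\xi=(A_i^\xi,T)$.

\begin{proposition}\label{P:S}
The poset $\cS(\Omega)$ is a distributive \jzus\ of cardinality~$|\Omega|$,
whose join is componentwise union and whose unit is $1=(2^\Omega,T)$. It
contains all the~$\ba_i^\xi$, and $\ba_0^\xi\vee\ba_1^\xi=1$ for each
$\xi\in\Omega$.
\end{proposition}

\begin{proof}
Let $S_X$ be the set of pairs supported by~$X$. It contains $(\es,\es)$,
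and it is closed under componentwise union by Lemma~\ref{L:h}(2). The map
$(U,F)\mapsto(U,F\cap X^3)$ is a join-preserving bijection from $S_X$ onto
the finite Boolean lattice $\cB(X)\times\Pow(T\cap X^3)$, so $S_X$ is
distributive. Since $X\subseteq Y$ implies $S_X\subseteq S_Y$, the union
$\cS(\Omega)$ of the~$S_X$ is directed. Hence it is a distributive \jzs,
with at most $|\Omega|$ elements. By Lemma~\ref{L:h}(1),
$h(2^\Omega)=h(A_i^\xi)=T$. Thus $\cS(\Omega)$ contains $(2^\Omega,T)$ and
the $|\Omega|$ distinct elements~$\ba_i^\xi$, and clearly
$\ba_0^\xi\vee\ba_1^\xi=1$.
\end{proof}

\section{The Maximal Ideal Lemma}\label{S:Max}

The next lemma replaces the descent. Its point is that a single ideal
serves all paths, whatever their lengths.

\begin{lemma}[Maximal Ideal Lemma]\label{L:Max}
Let $d$ be a compatible distance on a \jus~$L$, with values in a \jzs~$D$,
and let $t\in L$ satisfy $d(t,1)\neq0$. Then $L$ has an ideal~$I$ with the
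following properties.
\begin{enumerate}
\item $d(x,1)\neq0$ for all $x\in I$.
\item Whenever $\ba_0,\ba_1\in D$ and there is an $(\ba_0,\ba_1)$-path from
$t$ to~$1$, there are $x\in I$ and $i<2$ such that $t\leq x$ and
$d(x,1)\leq\ba_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{Eq:Anti}, the principal ideal generated by~$t$ satisfies~(1). By
Zorn's Lemma it extends to an ideal~$I$ that is maximal subject to~(1).

Let $z_0,\dots,z_n$ be a path as in~(2). As $z_0=t\in I$ and
$z_n=1\notin I$, there is $k<n$ with $z_k\in I$ and $z_{k+1}\notin I$. The
ideal generated by $I\cup\set{z_{k+1}}$ violates~(1), so,
by~\eqref{Eq:Anti}, some $y\in I$ satisfies $d(y\vee z_{k+1},1)=0$. Put
$x=t\vee y\vee z_k\in I$. Then $x=x\vee z_k$ and $d(x\vee z_{k+1},1)=0$,
whence
\[
 d(x,1)\leq d(x\vee z_k,x\vee z_{k+1})\vee d(x\vee z_{k+1},1)
 \leq d(z_k,z_{k+1}).
\]
The last term lies below $\ba_0$ or below~$\ba_1$.
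\end{proof}

\section{The proof}\label{S:Proof}

\begin{theorem}\label{T:Main}
Let $|\Omega|\geq\aleph_2$, and let $L$ be an algebra with a
congruence-compatible \jus\ structure. Then no weakly distributive \jzh\
$\mu\colon\Conc L\to\cS(\Omega)$ takes the value~$1$.
\end{theorem}

We deduce this from a statement about distances. For a distance $d$ with
values in $\cS(\Omega)$, we name its two components by writing
\[
 d(x,y)=\bigl(B(x,y),E(x,y)\bigr).
\]
Both $B$ and $E$ are compatible distances if $d$ is one, with values in
$\Pow(2^\Omega)$ and $\Pow(T)$ respectively.

\begin{lemma}[Triple Lemma]\label{L:Triple}
Let $|\Omega|\geq\aleph_2$, let $d$ be an $\cS(\Omega)$-valued compatible
distance on a \jus~$L$, and let $t\in L$. If for each $\xi\in\Omega$ there
is an $(\ba_0^\xi,\ba_1^\xi)$-path from $t$ to~$1$, then $B(t,1)=\es$.
\end{lemma}

\begin{proof}
Suppose that $B(t,1)\neq\es$. For each $\xi$, fix a path
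$z_0^\xi,\dots,z_{n_\xi}^\xi$ as in the statement; it is an
$(A_0^\xi,A_1^\xi)$-path for~$B$. Lemma~\ref{L:Max}, applied to~$B$, gives
an ideal~$I$ with $B(x,1)\neq\es$ for all $x\in I$, together with
$x_\xi\in I$ and $i_\xi<2$ such that
\[
 t\leq x_\xi\quad\text{and}\quad B(x_\xi,1)\subseteq A_{i_\xi}^\xi,
 \qquad\text{for all }\xi\in\Omega.
\]
For $\xi,\eta\in\Omega$, choose a finite set
$\Phi(\xi,\eta)\subseteq\Omega$ that supports all the elements
\[
 d(x_\xi\vee x_\eta,1)\qquad\text{and}\qquad
 d(x_\xi\vee z_k^\eta,\,x_\xi\vee z_{k+1}^\eta)\quad(k<n_\eta).
\]
For some $i<2$, the set $\setm{\xi\in\Omega}{i_\xi=i}$ has at least
$\aleph_2$ elements. By Lemma~\ref{L:Free}, it contains distinct
$\alpha$, $\beta$, $\delta$ satisfying~\eqref{Eq:Free}. Put
$\tau=(\alpha,\beta,\delta)$ and $x=x_\alpha\vee x_\beta$.

Since $x\in I$, the set $B(x,1)$ is nonempty. Moreover, $d(x,1)$ is
supported by $\Phi(\alpha,\beta)$, which omits~$\delta$. By
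Lemma~\ref{L:h}(1) and Definition~\ref{D:S}, it follows that
$\tau\in E(x,1)$. The sequence of the elements $x\vee z_k^\delta$ starts at
$x\vee t=x$ and ends at~$1$. So the triangle inequality gives two
consecutive terms $z=z_k^\delta$ and $z'=z_{k+1}^\delta$ such that
$\tau\in E(x\vee z,x\vee z')$. By compatibility,
\[
 \tau\in E(x_\alpha\vee z,x_\alpha\vee z')\qquad\text{and}\qquad
 \tau\in E(x_\beta\vee z,x_\beta\vee z').
\]
The corresponding values of~$d$ are supported by $\Phi(\alpha,\delta)$,
which omits~$\beta$, and by $\Phi(\beta,\delta)$, which omits~$\alpha$.
Hence, by Definition~\ref{D:S}, $\tau$ belongs both to
$h(B(x_\alpha\vee z,x_\alpha\vee z'))$ and to
$h(B(x_\beta\vee z,x_\beta\vee z'))$. Using (a) for the first set, (b) for
the second, and~\eqref{Eq:Eros} for both, we find
\begin{align*}
 p&\in B(x_\alpha\vee z,x_\alpha\vee z')\subseteq A_i^\alpha\cap B(z,z')
 &&\text{with }p(\delta)\neq p(\alpha)=i,\\
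 q&\in B(x_\beta\vee z,x_\beta\vee z')\subseteq A_i^\beta\cap B(z,z')
 &&\text{with }q(\delta)=q(\beta)=i.
\end{align*}
Thus $B(z,z')$ is contained neither in $A_0^\delta$ nor in $A_1^\delta$.
This is impossible, because $z$ and $z'$ are consecutive terms of an
$(A_0^\delta,A_1^\delta)$-path.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:Main}}]
Let $\mu$ be weakly distributive and put $d=\mu\Theta_L$. By
Lemmas~\ref{L:Path} and~\ref{L:Triple}, $B(t,1)=\es$ for all $t\in L$.
Hence $B(x,y)\subseteq B(x,1)\cup B(1,y)=\es$ for all $x,y\in L$. Every
value of~$\mu$ is a finite join of values of~$d$, so its first component is
empty, and it differs from $1=(2^\Omega,T)$.
\end{proof}

\section{Consequences for lattices and for $\cG(\Omega)$}\label{S:Conseq}

We recall the semilattice $\cG(\Omega)$ of~\cite{CLP} by its presentation.
Let $G_0$ be the \jzs\ with generators $1$, $\be_0^\xi$, $\be_1^\xi$ and
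relations $\be_0^\xi\vee\be_1^\xi=1$, for $\xi\in\Omega$. To form
$G_{n+1}$, adjoin freely to~$G_n$ a generator $\bt(\ba,\bb,\bc)$ for each
triple in~$G_n$ with $\bc\leq\ba\vee\bb$, under the relations
\[
 \bt(\ba,\bb,\bc)\leq\ba,\qquad
 \bt(\ba,\bb,\bc)\vee\bt(\bb,\ba,\bc)=\bc.
\]
Then $\cG(\Omega)$ is the direct limit of the~$G_n$. The following result
contains Theorems~6.1 and~7.1 of~\cite{CLP}, with the improved bound
of~\cite{Ruzi}.

\begin{theorem}\label{T:Lat}
Let $|\Omega|\geq\aleph_2$ and let $D$ be $\cS(\Omega)$ or $\cG(\Omega)$.
Let $L$ be an algebra with a congruence-compatible structure either of a
\jus\ or of a lattice. Then no weakly distributive \jzh\
$\mu\colon\Conc L\to D$ takes the value~$1$.
\end{theorem}

\begin{proof}
There are elements $\be_i^\xi\in D$ with $\be_0^\xi\vee\be_1^\xi=1$ and a
\jzh\ $f\colon D\to\cS(\Omega)$ with $f(\be_i^\xi)=\ba_i^\xi$; in
particular $f(1)=1$. For $D=\cS(\Omega)$, take the identity. For
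$D=\cG(\Omega)$, the prescribed values define $f$ on~$G_0$, and we extend
it from $G_n$ to $G_{n+1}$ as follows. Send $\bt(\ba,\ba,\bc)$ to~$f(\bc)$.
For $\ba\neq\bb$, use the distributivity of $\cS(\Omega)$ to write $f(\bc)$
as the join of an element below $f(\ba)$ and an element below~$f(\bb)$, and
take these as the images of $\bt(\ba,\bb,\bc)$ and $\bt(\bb,\ba,\bc)$.

Let $\mu$ be weakly distributive and put $d=f\mu\Theta_L$. Applying
Lemma~\ref{L:Path} to~$\mu$ and then applying~$f$, we see that any two
elements of~$L$ are connected by an $(\ba_0^\xi,\ba_1^\xi)$-path for~$d$,
for every~$\xi$. As in the proof of Theorem~\ref{T:Main}, it suffices to
show that $B(x,y)=\es$ for all $x,y\in L$. In the case of a \jus, this
follows from Lemma~\ref{L:Triple} as before.

In the case of a lattice, put $v=x\vee y$ and $K=\setm{z\in L}{z\leq v}$.
Then $d$ restricts to a compatible distance on the \jus~$K$, whose unit
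is~$v$. Since $d(z\wedge v,z'\wedge v)\leq d(z,z')$, the map
$z\mapsto z\wedge v$ turns the paths from $x$ or $y$ to~$v$ into paths
in~$K$ with the same endpoints. Lemma~\ref{L:Triple} gives
$B(x,v)=B(y,v)=\es$, and so $B(x,y)=\es$.
\end{proof}

An isomorphism is weakly distributive, and a \jzs\ is isomorphic to the
semilattice of compact elements of its ideal lattice. This gives the
negative answer to CLP.

\begin{corollary}\label{C:CLP}
If $|\Omega|\geq\aleph_2$, then the ideal lattice of $\cS(\Omega)$ is a
distributive algebraic lattice, with compact unit and $|\Omega|$ compact
elements, that is not isomorphic to the congruence lattice of any lattice.
\end{corollary}

\section{Discussion}\label{S:Disc}

\subsection{Why no descent is needed}
The erosion argument requires elements $x_\alpha$ and $x_\beta$ whose
distances to~$1$ lie below some $\ba_i^\alpha$ and some $\ba_j^\beta$, and
it shows that $x_\alpha\vee x_\beta$ is at distance zero from~$1$. In
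\cite{CLP} these elements are joins of many terms of many paths. Each
application pushes such a join a little further down the paths, and the set
of indices involved keeps growing. This is the reason for the large free
sets of~\cite{CLP} and the free trees of~\cite{Ruzi}. Lemma~\ref{L:Max}
selects all the $x_\xi$ beforehand, inside an ideal that contains no
element at distance zero from~$1$. The first application therefore gives
the contradiction. As each $x_\xi$ depends on one index only, the
map~$\Phi$ has two arguments, which accounts for the bound~$\aleph_2$.

\subsection{The counterexample}
A triple $\tau=(\alpha,\beta,\delta)$ acts as an extra point added
to~$2^\Omega$. Elements with a support omitting~$\beta$ see it as imposing
$p(\alpha)\neq p(\delta)$, and those with a support omitting~$\alpha$ see
it as imposing $p(\beta)=p(\delta)$. Those with a support omitting~$\delta$
see no constraint at all, although the first two constraints together force
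$p(\alpha)\neq p(\beta)$. Exploiting data that are consistent on any two of
three indices is an established idea, see~\cite{PTW,Plos}. Requiring
agreement with a given pattern outside a finite set is in the spirit of the
condensates of Gillibert and Wehrung~\cite{GiWe}.

Finally, the common lower bounds of $\ba_0^\xi$ and $\ba_1^\xi$ are exactly
the pairs $(\es,F)$ with $F\subseteq T$ finite. So $\cS(\Omega)$ is not a
lattice, in accordance with~\cite{Schm}. By~\cite{Huhn}, the hypothesis
$|\Omega|\geq\aleph_2$ in Corollary~\ref{C:CLP} cannot be weakened.

\end{document}
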